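\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Catenoidal solutions of every order]{Catenoidal solutions of the fractional Allen--Cahn equation of every order, dimension and neck size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$, every $s\in(0,1)$ and every neck radius, we construct a rotationally symmetric solution of $\Ds u=u-u^3$ in $\R^n$ with a catenoidal zero set. The ends grow like $r^{2/(2s+1)}$ if $s>\frac12$, like $r/\sqrt{\log r}$ if $s=\frac12$, and linearly if $s<\frac12$, and we identify the constant in each case. For large necks the rescaled zero set approaches the catenoid if $s\geq\frac12$. If $s<\frac12$ it approaches, along subsequences, a smooth non-local catenoid; such a surface therefore exists for every order. For $n\le6$ all these solutions have infinite Morse index.
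\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Allen--Cahn equation}
We study entire solutions $|u|\le1$ of
\begin{equation}\label{AC}
\Ds u+f(u)=0\quad\text{in }\R^n,\qquad f(u)=u^3-u=W'(u),\qquad W(u)=\tfrac14(1-u^2)^2 .
\end{equation}
When $s=1$, the zero sets of solutions behave at large scales like minimal surfaces, and the simplest non-planar model is the catenoid. Del Pino, Kowalczyk and Wei \cite{dPKW} built solutions around large catenoids in $\R^3$, and Agudelo, del Pino and Wei \cite{AdPW} did so in higher dimensions. Gui, Liu and Wei \cite{GLW} left the perturbative regime in $\R^3$ by a continuation argument among axially symmetric solutions with two monotonicity properties. Recently Liu, Wang, Wei and Wu \cite{LWWW} proved that solutions of Morse index one in $\R^3$ are axially symmetric with two ends.

\subsection{The fractional case and non-local minimal surfaces}
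For $s\in[\frac12,1)$ the limiting geometric functional is still the perimeter. For $s\in(0,\frac12)$ it is the non-local perimeter of order $2s$ of Caffarelli, Roquejoffre and Savin \cite{CRS}; see \cite{SV,MSW}. Its smooth critical points $\p E$ satisfy
\begin{equation}\label{NMC}
\PV\int_{\R^n}\frac{\chi_{E^c}(x')-\chi_E(x')}{|x-x'|^{n+2s}}\,dx'=0\qquad\text{for }x\in\p E .
\end{equation}
Write $x=(y,z)\in\R^{n-1}\times\R$ and $r=|y|$. D\'avila, del Pino and Wei \cite[Theorem 3]{DdPW} proved that there is exactly one $\alpha=\alpha(n,s)>0$ for which the cone $\{|z|=\alpha r\}$ satisfies \eqref{NMC} away from its vertex. For $n=3$ and $s$ close to $\frac12$ they also constructed a non-local catenoid with conical ends. See \cite{CV} for the growth of such surfaces, \cite{GQWZ} for the stability of the cones, and \cite{GNT} for a different rotationally symmetric example.

The work closest to ours is that of Chan, Liu and Wei \cite{CLW}. For $n=3$, $s\in(\frac12,1)$ and all sufficiently large neck radii, they obtained by gluing an unstable solution of \eqref{AC} whose zero set follows a catenoid near the neck and then grows like $r^{2/(2s+1)}$. They asked whether their method reaches $s=\frac12$. We know of no earlier catenoidal solution for $s\le\frac12$, for $n\ge4$, or for necks that are not large. Here we remove all three restrictions, by a different method.

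\subsection{A brief description}
Let $\cM$ be the set of continuous functions $u:\R^n\to[-1,1]$ which depend only on $(r,|z|)$, are non-increasing in $r$, and are non-decreasing in $|z|$. We call a non-constant solution of \eqref{AC} in $\cM$ \emph{admissible}. We find such solutions by a fixed point argument in $\cM$, without an approximate solution. We then determine the shape of \emph{every} admissible solution, using barriers when $s\ge\frac12$ and a monotonicity formula when $s<\frac12$. Throughout, $n\geq3$.

\begin{thm}\label{thm:exist}
Let $0<s<1$. For every $x_*\in\R^n$ and $a\in(-1,1)$ there is an admissible solution with $u(x_*)=a$. The zero set of any admissible solution has the form
\[
N(u)=\{|z|=F(r),\ r\ge\rho\},
\]
where $\rho\geq0$, the function $F$ is continuous and strictly increasing, and $F(\rho)=0$ if $\rho>0$. In particular, taking $x_*=\rho e_1$ and $a=0$, every neck radius $\rho>0$ occurs.
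\end{thm}

Let $w$ be the odd increasing solution of \eqref{AC} on $\R$ with limits $\pm1$. For $s\ge\frac12$ put $\beta=\frac2{2s+1}$ and
\begin{align*}
&\Lambda(r)=1,&&\gamma=\frac{4^{1-s}(2s-1)}{s}\Big(\iint_{\R^2}\frac{w'(\zeta)w'(\zeta')}{|\zeta-\zeta'|^{2s-1}}\,d\zeta\, d\zeta'\Big)^{-1}&&\text{if }s>\tfrac12,\\
&\Lambda(r)=\log r,&&\gamma=1&&\text{if }s=\tfrac12 .
\end{align*}
Define
\[
P(r)=\Big(\frac{\gamma r^2}{\Lambda(r)}\Big)^{\frac1{2s+1}},\qquad A=\big(\beta(\beta+n-3)\big)^{-\frac1{2s+1}} .
\]

\begin{thm}\label{thm:ends}
Every admissible solution satisfies, as $r\to\infty$,
\[
F(r)=(1+o(1))\begin{cases}A\,\gamma^{\frac1{2s+1}}\,r^{\frac2{2s+1}}&\text{if }\frac12<s<1,\\[2pt]
r\big/\sqrt{(n-2)\log r}&\text{if }s=\frac12,\\[2pt]
\alpha(n,s)\,r&\text{if }0<s<\frac12.\end{cases}
\]
\end{thm}

The first two cases both say that $F/P\to A$. To describe large necks, let
\[
\cC_\rho(r)=\rho\int_1^{r/\rho}\frac{d\xi}{\sqrt{\xi^{2n-4}-1}}
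\]
be the profile of the catenoid of neck radius $\rho$. Let $\Psi$ be the solution with $\Psi(0)=1$, $\Psi'(0)=0$ of
\begin{equation}\label{ODE}
\Delta\Phi:=\Phi''+\frac{n-2}{\xi}\Phi'=\Phi^{-2s},\qquad \xi>0 .
\end{equation}

\begin{thm}\label{thm:neck}
For each $\rho>0$ let $u_\rho$ be any admissible solution with neck radius $\rho$, and let $F_\rho$ be its profile.
\begin{enumerate}
\item Let $s\ge\frac12$. As $\rho\to\infty$, we have $F_\rho(\rho\,\cdot)/\rho\to\cC_1$ locally uniformly on $[1,\infty)$, and
\begin{equation}\label{unif}
F_\rho(r)=(1+o(1))\,\cC_\rho(r)\,\Psi\Big(\big(P(r)/\cC_\rho(r)\big)^{1/\beta}\Big)\qquad\text{uniformly for }r\ge2\rho .
\end{equation}
\item Let $s<\frac12$. Then $F_\rho(r)/r\to\alpha$ as $r/(1+\rho)\to\infty$. Every sequence $\rho\to\infty$ has a subsequence along which $N(u_\rho)/\rho$ converges, locally in the Hausdorff sense, to a smooth connected embedded hypersurface of revolution $\Sigma$ satisfying \eqref{NMC}. It is symmetric in $z$, has neck radius $1$, and $|z|/r\to\alpha$ at infinity on $\Sigma$.
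\end{enumerate}
\end{thm}

Part (2) extends the existence of the non-local catenoid in \cite[Theorem 1]{DdPW} to all orders and all $n\ge3$. The last result strengthens the instability theorem of \cite{CLW}.

\begin{thm}\label{thm:index}
If $n-2-\min\{1,2s\}<2\sqrt{n-2}$, every admissible solution has infinite Morse index. This covers $3\le n\le6$ for all $s$, and $n=7$ for $s>\frac52-\sqrt5\approx0.264$.
\end{thm}

\begin{remark}
We shall see that $\Psi(\xi)/\xi^\beta\to A$ as $\xi\to\infty$. So \eqref{unif} gives $F_\rho/\cC_\rho\to1$ where $P\ll\cC_\rho$, gives $F_\rho/P\to A$ where $P\gg\cC_\rho$, and describes the transition in between. For $n=3$, $s>\frac12$ and $\rho=1/\eps$, this contains the two regimes of the main theorem of \cite{CLW}, whose thresholds are measured in the variable $\eps r$. We do not prove that $u_\rho$ or $\Sigma$ is unique.
\end{remark}

Several ingredients are borrowed. The class $\cM$ is the analogue of the one in \cite{GLW}, and we use the sliding method of \cite{BN}. Barriers made of a layer and a corrector appear in \cite{IS,GM,HP}. The expansion in Fermi coordinates and the equation \eqref{ODE} are in \cite{CLW} for $n=3$, $s>\frac12$. The compactness argument for $s<\frac12$ follows ideas of \cite{MSW}, and testing stability with $u_r$ is as in \cite{FR}.

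Section \ref{s:outline} states the key propositions, and Section \ref{s:exist} proves existence. Section \ref{s:barrier} constructs the barriers, from which Section \ref{s:reduced} derives the asymptotics for $s\ge\frac12$. Section \ref{s:small} treats $s<\frac12$, and Section \ref{s:index} the Morse index.

\section{Outline of the construction}\label{s:outline}

\subsection{Notations}
Let $K(h)=C_{n,s}|h|^{-n-2s}$ be the kernel of $\Ds$. Integrating $K$ in the first $n-1$ variables gives $C_{1,s}|h_n|^{-1-2s}$. Solutions with $|u|\le1$ are smooth, with universal bounds on their derivatives. The layer satisfies $w'>0$ and $1-|w(\zeta)|\le C|\zeta|^{-2s}$; see \cite{CS}.

Let $G$ be the kernel of $(\Ds+2)^{-1}$. By subordination it is a mixture of Gaussians. It is positive, strictly radially decreasing, and has mass $\frac12$. Let $g(t)=3t-t^3$ on $[-1,1]$, extended by the constants $\pm2$. Then \eqref{AC} reads
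\[
u=\cT u:=G*g(u).
\]
The map $\cT$ preserves order, and $\|\cT v-\cT\tilde v\|_\infty\le\frac32\|v-\tilde v\|_\infty$. It maps $\cM$ into $\cM$, because convolution with a Gaussian preserves radial monotonicity in $y$ and in $z$. Non-constant solutions satisfy $|u|<1$.

\subsection{Admissible solutions}
\begin{prop}\label{p:basic}
There are $R_*$ and $C_0$, depending only on $n$ and $s$, such that every admissible $u$ has the following properties.
\begin{enumerate}
\item Every ball of radius $R_*$ contains a point where $|u|>\frac12$.
\item $u_r<0$ for $r>0$ and $u_z>0$ for $z>0$. Moreover $u\to1$ as $z\to\infty$ with $r$ fixed, and $u\to-1$ as $r\to\infty$ with $z$ fixed.
\item $1-|u(x)|\le C_0\dist(x,N(u))^{-2s}$.
\end{enumerate}
\end{prop}

This is proved in Section \ref{s:exist}. Part (2) gives the description of $N(u)$ in Theorem \ref{thm:exist}. The curve $\Gamma(u)=\{(r,F(r)):r\geq\rho\}$ starts on a coordinate axis, and along it $z-r$ is a $1$-Lipschitz function of $r+z$. Hence rescaled curves $\Gamma(u_k)/R_k$ with bounded starting points converge, along a subsequence, to a monotone curve $\Gamma$. For large $k$, $u_k(R_k\,\cdot)$ is positive on any given compact set above or to the left of $\Gamma$, and negative on any given compact set on the other side.

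\subsection{The balance of forces}
Let $s\ge\frac12$. Define
\[
c_H(\zeta)=\frac{C_{1,s}}{2(2s-1)}\int_\R\frac{w'(\zeta+\tau)}{|\tau|^{2s-1}}\,d\tau\quad(s>\tfrac12),\qquad c_H\equiv\frac1\pi\quad(s=\tfrac12),\qquad\sigma=\frac12\int_\R c_Hw' .
\]
Since $C_{1,1/2}=1/\pi$, in both cases we have
\begin{equation}\label{consts}
\sigma\gamma=\frac{C_{1,s}}{s\,4^s},\qquad \frac{\Lambda(R)P(R)}{R^2}=\gamma P(R)^{-2s},\qquad P(R)=o(R).
\end{equation}
The next statement compares the curvature of a surface touching the zero set with the force exerted by distant parts of the solution.

\begin{prop}\label{p:contact}
Let $u_k$ be admissible and $\iota\in\{\pm1\}$. Let $R=R_k\to\infty$ and $\ell=\ell_k\to\infty$ with $\ell\le P(R)$, and put $\delta=\ell^{-2s}$. Let $O_k$ be bounded open sets and $Z_k=\{x\in O_k:\iota u_k(x)\le0\}$. Let $d_k$ be $C^3$ in the $cR$-neighborhood of $O_k$, with
\begin{equation}\label{geom}
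|\nabla d_k|=1,\qquad|D^2d_k|\le C/R,\qquad|D^3d_k|\le C/R^2,
\end{equation}
where $c,C>0$ do not depend on $k$. Suppose that, for some $b,p\in\R$:
\begin{itemize}
\item[(A)] $\max_{Z_k}d_k=0$, and $d_k\le-4\ell$ at the points of $Z_k$ within distance $4\ell$ of $\p O_k$;
\item[(B)] $\Lambda(R)\,\Delta d_k\ge b\delta$ on $O_k\cap\{d_k=0\}$;
\item[(C)] whenever $x_k\in Z_k$ and $d_k(x_k)$ is bounded,
\[
\liminf_{k\to\infty}\int_{|h|>1}\big[\iota u_k(x_k+\ell h)-\sign(\nabla d_k(x_k)\cdot h)\big]K(h)\,dh\ge p .
\]
\end{itemize}
Then $\sigma b+p\le0$.
\end{prop}

Condition (C) always holds with $p=-p_0$, where $p_0=2\int_{|h|>1}K$. The proof is in Section \ref{s:barrier}.

\subsection{The reduced equation}
In Section \ref{s:reduced} we deduce two consequences for $s\ge\frac12$. We write $F_k$ and $\rho_k$ for the profile and the neck radius of $u_k$.

\begin{prop}\label{p:reduced}
Suppose that $R_k\to\infty$, that $\rho_k=o(R_k)$, and that $F_k(R_k\xi)/P(R_k)$ is bounded for each $\xi>0$. Then a subsequence converges pointwise to a non-decreasing solution $\Phi$ of \eqref{ODE} with $\Phi\ge c\,\xi^\beta$.
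\end{prop}

\begin{prop}\label{p:bounds}
Every admissible solution satisfies $F(r)=O(P(r))$ as $r\to\infty$. As $\rho\to\infty$, we have $F_\rho(\rho\,\cdot)/\rho\to\cC_1$ locally uniformly and
\[
|F_\rho(r)-\cC_\rho(r)|\le o(1)\,\cC_\rho(r)+CP(r)\qquad\text{uniformly for }r\ge2\rho .
\]
\end{prop}

\section{The fixed point problem}\label{s:exist}

\subsection{Proof of Proposition \ref{p:basic}}
(1) Consider $\phi=u_z$ on $H=\{z>0\}$, and $\phi=-u_{y_1}$ on $H=\{y_1>0\}$. In each case $\phi\geq0$ in $H$, and $\phi$ is odd under the reflection $x\mapsto\hat x$ in $\p H$. Therefore
\[
\phi(x)=\int_HG_H(x,x')\,g'(u(x'))\,\phi(x')\,dx',\qquad G_H(x,x')=G(x-x')-G(x-\hat x')>0 .
\]
As $g'(u)>0$, either $\phi\equiv0$ or $\phi>0$ in $H$. The latter holds for at least one of the two choices, which we fix.

Suppose $|u|\le\frac12$ on a ball of radius $3R$. By symmetry the same is true on a ball $B\subset H$ of radius $R$ at distance at least $R$ from $\p H$. On $B$ we have $g'(u)\ge\frac94$. Divide the identity by $\phi(x)$, integrate over $B$, and use $\frac{\phi(x')}{\phi(x)}+\frac{\phi(x)}{\phi(x')}\ge2$. This gives
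\[
|B|\ge\tfrac94\iint_{B\times B}G_H=\big(\tfrac98-o(1)\big)|B|\qquad\text{as }R\to\infty,
\]
which bounds $R$.

(2) If one of the two functions $\phi$ vanishes, then $u$ or $-u$ is a non-constant, radially non-increasing solution $v$ on $\R^{n-1}$ or on $\R$. Its limit at infinity is a zero of $f$. It is not $0$ by (1), so it is $-1$.

Choose a closed ball $B$ outside which $v<-1/\sqrt3$, and let $w_t(x)=w(x_1+t)$. If $v\le w_t$ on $B$, then $v\le w_t$ everywhere. Indeed, otherwise $v-w_t$ has a positive maximum outside $B$, and there $0\le\Ds(v-w_t)=f(w_t)-f(v)<0$, since $f$ increases on $[-1,-1/\sqrt3]$. For the least $t$ with $v\le w_t$ on $B$, the two solutions touch. They then coincide, which is absurd. This proves the strict inequalities.

The limits of $u$ as $z\to\infty$ and as $r\to\infty$ are solutions in $\cM$ that do not depend on $z$ and on $r$, respectively. By the above they are constant. By (1) they are non-zero, so they are $1$ and $-1$.

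(3) First, $|u(x)|\to1$ uniformly as $\dist(x,N(u))\to\infty$. To see this, take a limit $v$ of translates centered at such points. Up to sign, $v\geq0$. By (1), the Lipschitz bound and $v=\cT v$, the number $m=\inf v$ is positive. It satisfies $m\ge g(m)/2$, so $m=1$.

Now let $u(x_0)>0$ and let $D=\frac12\dist(x_0,N(u))$ be large. The function $q=1-u$ solves $\Ds q+u(1+u)q=0$, and $u(1+u)\ge1$ in $B_D(x_0)$. Take a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=2$ outside $B_1$. Then $\chi((x-x_0)/D)+CD^{-2s}$ is a supersolution in $B_D(x_0)$ and exceeds $q$ outside. Hence $q(x_0)\le CD^{-2s}$. The case $u(x_0)<0$ is symmetric. \qed

\subsection{Proof of Theorem \ref{thm:exist}}
Let $h_R^\pm\in\cM$ be the truncation of $|z|-r\pm R$ to $[-1,1]$. For $v\in\cM$ define
\[
\lambda(v)=a-\cT v(x_*),\qquad S_Rv=\min\big\{h_R^+,\max\{h_R^-,\cT v+\lambda(v)\}\big\}.
\]
The set $\cM$ is closed and convex for locally uniform convergence. The map $S_R:\cM\to\cM$ is continuous, and its range is equicontinuous because $G\in L^1$. The Schauder--Tychonoff theorem gives a fixed point $u_R$. For large $R$ we have $h_R^\pm(x_*)=\pm1$, so $u_R(x_*)=a$.

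We claim that $\lambda(u_R)\to0$ as $R\to\infty$. Suppose $\lambda(u_R)\ge\lambda>0$ along a sequence, and let $v_\varrho(x)=w(\varrho-|x|)$. As $\varrho\to\infty$, any sequence of translates of $v_\varrho$ converges, along a subsequence, to a planar layer or to $\pm1$. These are fixed by $\cT$, so $\|\cT v_\varrho-v_\varrho\|_\infty\to0$. Fixing $\eps$ small and then $\varrho$ large, we obtain a function $v=v_\varrho-\eps$ with
\[
\cT v+\lambda>v,\qquad v(x_*)>a,\qquad v<1,\qquad v<-1\ \text{ outside some ball }B_{\varrho'} .
\]
Take $R>\varrho'+1$ in the sequence and put $v^t=v(\cdot-te_n)$. For large $t$ we have $u_R=h_R^-=1$ on $B_{\varrho'}(te_n)$, so $u_R>v^t$ everywhere. This fails at $t=0$, so on decreasing $t$ we reach a first contact point $x\in B_{\varrho'}(te_n)$. There $u_R(x)<1=h_R^+(x)$, and therefore
\[
u_R(x)\ge\cT u_R(x)+\lambda\ge\cT v^t(x)+\lambda>v^t(x),
\]
a contradiction. The case $\lambda(u_R)\le-\lambda$ is excluded in the same way, by sliding $-v_\varrho+\eps$ from above along the $y_1$-axis. Near this axis $h_R^-=-1$, and far out along it $h_R^+=-1$.

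Thus a subsequence of $u_R$ converges to $u\in\cM$ with $u=\cT u$ and $u(x_*)=a$. If $a\ne0$, then $u$ is not constant. For $a=0$ we take a limit of admissible solutions with $u_k(x_*)\to0$. It vanishes at $x_*$, and it is not identically zero by Proposition \ref{p:basic}(1). \qed

\section{Computation of the error and barriers}\label{s:barrier}

In this section and the next, $s\ge\frac12$.

\subsection{Fermi coordinates expansion}
\begin{lem}\label{l:fermi}
Let $d$ satisfy \eqref{geom} in $B_{cR}(x)$, where $c\le\frac12$, $cC\le\frac12$ and $R\geq2$. Let $v\in C^2(\R)$ have bounded $C^2$ norm and $v'\in L^1$. With $\zeta=d(x)$,
\[
\PV\int_{|h|<cR}\big[v(d(x))-v(d(x+h))\big]K(h)\,dh=(-\p^2)^sv(\zeta)-c_R[v](\zeta)\,\Delta d(x)+O(R^{-2s}),
\]
where
\[
c_R[v](\zeta)=\frac12\int_{|h|<R}v'(\zeta+h_n)\,h_1^2\,K(h)\,dh .
\]
Moreover $|c_R[v]|\le C_v\Lambda(R)$, $c_R[w]\ge0$, and $c_R[w]/\Lambda(R)\to c_H$ locally uniformly as $R\to\infty$.
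\end{lem}

\begin{proof}
Rotate so that $\nabla d(x)=e_n$. Then $D^2d(x)e_n=0$. Writing $h=(h',h_n)$, we have
\[
d(x+h)=\zeta+h_n+q(h),\qquad q(h)=q_0(h')+O(|h|^3/R^2),\qquad q_0(h')=\tfrac12D^2d(x)[h',h'] .
\]
With $q$ replaced by $0$, the integral equals $(-\p^2)^sv(\zeta)+O(R^{-2s})$. The remainder is
\[
-\int_0^1\int_{|h|<cR}v'(\zeta+h_n+\theta q(h))\,q(h)\,K(h)\,dh\,d\theta .
\]
The map $h\mapsto h+\theta q(h)e_n$ is injective on $B_{cR}$ and has Jacobian $1+O(|h|/R)$. It moves $h$ by $O(|h|^2/R)$, and its image lies between $B_{cR/2}$ and $B_R$. After this substitution, the inner integral becomes
\[
\int_{|h|<R}v'(\zeta+h_n)\,q_0(h')K(h)\,dh+O\Big(R^{-2}\int_{|h|<R}|v'(\zeta+h_n)|\,|h|^{3-n-2s}\,dh\Big).
\]
By symmetry the first term is $c_R[v](\zeta)\Delta d(x)$. The second is at most
\[
CR^{-2}\|v'\|_{L^1}\int_{|h'|<R}|h'|^{3-n-2s}\,dh'=O(R^{-2s}).
\]
The last assertions follow by integrating first in $h'$. For $s>\frac12$, the integral of $h_1^2K$ over $h'\in\R^{n-1}$ is $C_{1,s}|h_n|^{1-2s}/(2s-1)$. For $s=\frac12$, its integral over $|h'|^2<R^2-h_n^2$ is $\pi^{-1}\log(R/|h_n|)+O(1)$.
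\end{proof}

\subsection{Linear theory}
Let $\cL=(-\p^2)^s+f'(w)$ on $\R$.

\begin{lem}\label{l:corr}
Let $q$ be bounded and continuous with $\int qw'<0$, and let $M>\sup|q|$. Then there is $\phi$ with $\phi+M\in C_c^\infty(\R)$ and $\cL\phi+q<0$ on $\R$.
\end{lem}

\begin{proof}
We first check that a finite measure $\mu$ annihilating $\cL(C_c^\infty)\subset C_0(\R)$ is a multiple of $w'$. This is a version of the known non-degeneracy of $w$ \cite{DGSW}. Subtracting a multiple of $w'$, we may assume that $\mu$ has total mass zero. With the one-dimensional kernel $G$ we have $\mu=G*(g'(w)\mu)$. Hence $\mu\in L^1$ and $|\mu|\le G*(g'(w)|\mu|)$. Since $w'=G*(g'(w)w')$, both sides have the same integral against $g'(w)w'>0$. So equality holds, $\mu$ has one sign, and $\mu=0$. By the Hahn--Banach theorem, $\cL(C_c^\infty)$ is uniformly dense in $\{h\in C_0(\R):\int hw'=0\}$.

Let $q_1=q-Mf'(w)$. Then $\int q_1w'=\int qw'<0$, and $\limsup_{|\zeta|\to\infty}q_1<0$ because $f'(\pm1)=2$. Choose a continuous $q_2$ with $\sup q_2<0$, with $q_2=q_1$ outside a large interval, and with $\int q_2w'=\int q_1w'$. Take $\phi_0\in C_c^\infty$ with $\cL\phi_0$ uniformly close to $q_2-q_1$, and set $\phi=\phi_0-M$.
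\end{proof}

\subsection{Sliding: Proof of Proposition \ref{p:contact}}
Suppose $\sigma b+p>0$. We drop the index $k$, write $\tilde u=\iota u$, and decrease $c$ so that Lemma \ref{l:fermi} applies. The function $q=-bc_H-p$ satisfies $\int qw'=-2(\sigma b+p)<0$. Fix a large $M$, take $\phi$ from Lemma \ref{l:corr}, and define
\[
V_\tau=w(d-\tau)+\delta\,\phi(d-\tau),\qquad|\tau|\le2\ell .
\]
For large $k$ we have $V_\tau\le1-M\delta$ everywhere, and $V_\tau<-1$ where $d\le\tau-\ell$. Taking $M>C_0$ and using Proposition \ref{p:basic}(3), we obtain
\begin{equation}\label{strict}
V_\tau(x)<\tilde u(x)\qquad\text{if }d(x)\le\tau-\ell\ \text{ or }\ B_\ell(x)\subset O\setminus Z .
\end{equation}
Let $O'=\{x\in O:\dist(x,\p O)\ge\ell\}$. By (A), the second alternative holds at $x\in O'$ if $d(x)\ge\ell$. It also holds if $\dist(x,\p O)\le3\ell$ and $d(x)\ge-3\ell$.

Consequently $V_{2\ell}<\tilde u$ on $O'$. On the other hand, $V_{-2\ell}>0\ge\tilde u$ at a point $x_0\in Z$ with $d(x_0)=0$, and $x_0\in O'$. Decreasing $\tau$ from $2\ell$, we reach a first contact: $V:=V_\tau\le\tilde u$ on $O'$, with equality at some $\bar x$. By \eqref{strict},
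\[
\dist(\bar x,\p O)>3\ell,\qquad -3\ell<d(\bar x)<\ell .
\]
In particular $V\le\tilde u$ in $B_\ell(\bar x)$.

Put $\zeta=d(\bar x)-\tau$. We evaluate the equation for $\tilde u$ at $\bar x$, applying Lemma \ref{l:fermi} to $w$ and $\phi$ with $d-\tau$ in place of $d$. We use $R^{-2s}=o(\delta)$ and
\[
f(V(\bar x))=f(w(\zeta))+\delta f'(w(\zeta))\phi(\zeta)+O(\delta^2).
\]
After division by $\delta$, this gives
\begin{equation}\label{balance}
0\le\cL\phi(\zeta)-\frac{c_R[w](\zeta)\,\Delta d(\bar x)}{\delta}-\int_{1<|h|<cR/\ell}(\tilde u-V)(\bar x+\ell h)\,K(h)\,dh+o(1).
\end{equation}
The point $\bar x-d(\bar x)\nabla d(\bar x)$ lies in $O\cap\{d=0\}$. So (B) and \eqref{geom} yield
\begin{equation}\label{curv}
\Lambda(R)\Delta d(\bar x)\ge b\delta-C\Lambda(R)|d(\bar x)|/R^2 .
\end{equation}
Also $\Lambda(R)\ell/R^2\le\gamma\delta$, by \eqref{consts}. Along a subsequence one of two cases occurs.

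\emph{Case 1: $|\zeta|\to\infty$.} Then $\cL\phi(\zeta)\to-2M$. The next two terms in \eqref{balance} are bounded above by a constant that does not depend on $M$ or $\phi$. This is a contradiction if $M$ was chosen large enough.

\emph{Case 2: $\zeta\to\zeta_\infty\in\R$.} Then $\tilde u(\bar x)\to w(\zeta_\infty)\in(-1,1)$. By Proposition \ref{p:basic}(3), $\bar x$ is within bounded distance of a point of $Z$, so $d(\bar x)\le C$. Since $V(x_0)\le0$ we have $\tau\ge-1$, so $d(\bar x)=\zeta+\tau\ge-C$. The last term in \eqref{curv} is therefore $o(\delta)$.

Moreover $V(\bar x+\ell h)-\sign(\nabla d(\bar x)\cdot h)\to0$ for almost every $h$, along a subsequence for which $\nabla d(\bar x)$ converges. A bounded shift of $\bar x$ changes the integral in (C) by $o(1)$, so (C) applies at $\bar x$. Thus \eqref{balance} gives
\[
0\le\cL\phi(\zeta_\infty)-bc_H(\zeta_\infty)-p,
\]
contrary to the choice of $\phi$. \qed

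\section{The reduced equation}\label{s:reduced}

\subsection{Comparison with graphs}
For a function $\psi(r)$ let $H[\psi]=r^{2-n}\big(r^{n-2}\psi'/\sqrt{1+\psi'^2}\big)'$ be the mean curvature of its graph.

\begin{lem}\label{l:graph}
Fix $\iota\in\{\pm1\}$, $\theta>0$, and $\xi_1<\xi_0<\xi_2$ in an open interval $J\Subset(0,\infty)$. Let $R=R_k\to\infty$ and $P=P(R)$, and let $u_k$ be admissible with $\rho_k\le R\inf J$. Let $\psi_k$ satisfy $|\psi_k'|\le4$ and $|\psi_k^{(j)}|\le CR^{1-j}$ for $j=2,3,4$ on $RJ$. Assume that
\begin{equation}\label{gap}
\iota(F_k-\psi_k)(R\xi_0)\ge\max_{i=1,2}\iota(F_k-\psi_k)(R\xi_i)+\theta P,
\end{equation}
and, if $\iota=-1$, that $F_k(R\xi_1)\ge\theta P$.
\begin{enumerate}
\item There is $C_\theta$, depending only on $n,s,\theta$, such that $\iota H[\psi_k]\le-C_\theta P/R^2$ cannot hold on $RJ$ for all $k$.
\item Let $\psi_k(r)=P\chi(r/R)$ with $\chi$ smooth and fixed. Let $T>0$ satisfy
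\[
T>\limsup F_k(R\xi_2)/P\ \text{ if }\iota=1,\qquad T<\liminf F_k(R\xi_1)/P\ \text{ if }\iota=-1 .
\]
Then $\iota(\Delta\chi-T^{-2s})\ge0$ somewhere in $[\xi_1,\xi_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\eps P$ with $\eps=\min\{1,\theta/40\}$. In (2), decrease $\eps$ so that also $\eps\le2T$. Let $\omega=4\ell$ in (1), and $\omega=\eta R$ with $\eta>0$ small and fixed in (2). Then $\psi_k$ oscillates by at most $\theta P/2$ on intervals of length $\omega$. Put
\[
I=[R\xi_1-\omega,R\xi_2]\ \text{ if }\iota=1,\qquad I=[R\xi_1,R\xi_2+\omega]\ \text{ if }\iota=-1 .
\]
Add a constant to $\psi_k$ so that $\max_I\iota(F_k-\psi_k)=0$. By \eqref{gap} and the monotonicity of $F_k$, we have $\iota(F_k-\psi_k)\le-\theta P/2$ within distance $\omega$ of the endpoints of $I$.

Let $d_k$ be the signed distance to the graph $z=\psi_k(r)$, with the sign of $\iota(z-\psi_k)$. Let
\[
O_k=\{r\in\operatorname{int}I,\ |z-\psi_k(r)|<50\ell\},
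\]
intersected with $\{z>0\}$ if $\iota=-1$. Then \eqref{geom} holds, $|d_k|\ge|z-\psi_k|/5$, and $\Delta d_k=-\iota H[\psi_k]$ on the graph. On $Z_k$ we have $\iota(z-\psi_k)\le\iota(F_k-\psi_k)$. This gives (A); when $\iota=-1$, note that $Z_k$ stays away from the face $z=0$, because $F_k\geq\theta P>4\ell$.

(1) By \eqref{consts}, the stated inequality gives (B) with $b=\gamma\eps^{2s}C_\theta$. This contradicts Proposition \ref{p:contact} if $\sigma b>p_0$.

(2) Let $x_k=(y_k,z_k)\in Z_k$ with $d_k(x_k)$ bounded. Then $|y_k|$ is at distance at least $\omega\gg\ell$ from the endpoints of $I$. Moreover $\psi_k'\to0$ and $\nabla d_k(x_k)\to\iota e_n$. We use Proposition \ref{p:basic}(3) to find the limit of $u_k(x_k+\ell h)$.

If $\iota=1$, then $z_k\le F_k(R\xi_2)$, and over $I$ we have $u_k>0$ both above the graph of $\psi_k$ and below $z=-F_k(R\xi_2)$. Hence $u_k(x_k+\ell h)\to1$ if $h_n>0$ or $h_n<-2T/\eps$.

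If $\iota=-1$, then $z_k\ge F_k(R\xi_1)$, and over $I$ we have $u_k<0$ for $-F_k(R\xi_1)<z<\psi_k$. Hence $-u_k(x_k+\ell h)\to1$ if $-2T/\eps<h_n<0$.

Elsewhere we use $\iota u_k\ge-1$. By Fatou's lemma and \eqref{consts}, (C) holds in both cases with
\[
p=2\iota\int_{h_n<-2T/\eps}K=\iota\,\sigma\gamma\eps^{2s}T^{-2s}.
\]
On the graph, $\Lambda(R)\Delta d_k=-\iota\gamma\eps^{2s}(\Delta\chi+o(1))\,\delta$. If the conclusion were false, then for small $\eta$ condition (B) would hold with $b=\gamma\eps^{2s}(c-\iota T^{-2s})$ for some $c>0$. Then $\sigma b+p>0$, a contradiction.
\end{proof}

\begin{lem}\label{l:lower}
There are $c_0,R_0>0$ such that every admissible solution satisfies $F(r)\ge c_0P(r)$ for $r\ge\max\{R_0,2\rho\}$.
\end{lem}

\begin{proof}
Otherwise $F_k(R_k)=o(P(R_k))$ for some $R_k\to\infty$ with $R_k\ge2\rho_k$. Apply Lemma \ref{l:graph}(2) with $\iota=1$, $(\xi_1,\xi_0,\xi_2)=(\frac35,\frac45,1)$ and $\chi=(\xi-\frac45)^2$. It gives $\max\Delta\chi\ge T^{-2s}$ for every $T>0$, which is absurd.
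\end{proof}

\subsection{Form of the equation: Proof of Proposition \ref{p:reduced}}
By Helly's theorem a subsequence converges pointwise to a non-decreasing $\Phi$. Since $P(R\xi)/P(R)\to\xi^\beta$, Lemma \ref{l:lower} gives $\Phi\ge c_0\xi^\beta$.

Fix $0<\xi_1<\xi_2$ and a subinterval $I\subset[\xi_1,\xi_2]$. By Lemma \ref{l:graph}(2), if $\Delta\chi<\Phi(\xi_2)^{-2s}$ on $I$, then $\Phi-\chi$ attains its maximum over $I$ at an endpoint. If $\Delta\chi>\Phi(\xi_1)^{-2s}$ on $I$, it attains its minimum at an endpoint. Use as variable the increasing radial harmonic function, $\log\xi$ for $n=3$ and $-\xi^{3-n}$ for $n\geq4$. In this variable, on $[\xi_1,\xi_2]$,
\[
\Phi-\frac{\Phi(\xi_2)^{-2s}\,\xi^2}{2(n-1)}\ \text{ is convex},\qquad\Phi-\frac{\Phi(\xi_1)^{-2s}\,\xi^2}{2(n-1)}\ \text{ is concave}.
\]
So $\Phi$ is continuous, and $\Phi(\xi_2)^{-2s}\le\Delta\Phi\le\Phi(\xi_1)^{-2s}$ on $(\xi_1,\xi_2)$ in the sense of distributions. Shrinking the interval gives \eqref{ODE}. \qed

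\subsection{The catenoid: Proof of Proposition \ref{p:bounds}}
\emph{Step 1: macroscopic limits are minimal.}
Let $R_k\to\infty$, and let $Z^\iota$ be a local Hausdorff limit of $\{\iota u_k\le0\}/R_k$. Suppose that $\Omega$ is a smooth domain, $X_0\in Z^\iota\cap\p\Omega$, and $\Omega\cap Z^\iota=\emptyset$ near $X_0$. Let $D$ be the signed distance to $\p\Omega$, positive in $\Omega$. We claim that
\begin{equation}\label{visc}
\Delta D(X_0)\le0 .
\end{equation}
If not, shrink $\Omega$ slightly, so that in a small closed ball $\bar B$ around $X_0$ we have $\Delta D>0$, and $D<0$ on $Z^\iota\setminus\{X_0\}$. Take $O_k=R_kB$, $\ell=P(R_k)$ and $d_k=R_kD(\cdot/R_k)-\tau_k$, where $\tau_k=o(R_k)$ is chosen so that $\max_{Z_k}d_k=0$. Then (A) holds. By \eqref{consts}, $\Lambda(R_k)/R_k\gg\delta$, so (B) holds with any $b$ for large $k$. This contradicts Proposition \ref{p:contact}.

Let $\Gamma$ be a limit of $\Gamma(u_k)/R_k$. By \eqref{visc} with $\iota=\pm1$, in the open quadrant the Lipschitz function describing $\Gamma$ is a viscosity solution of the ODE for minimal hypersurfaces of revolution. Its second derivative is thus locally bounded, and it is a classical solution. By monotonicity, the part of $\Gamma$ in the open quadrant is connected. So it is empty, horizontal, or an arc of a catenoid.

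\emph{Step 2: large necks.}
Take $R_k=\rho_k\to\infty$, so that $\Gamma$ starts at $(1,0)$. If $\Gamma$ is not the graph of $\cC_1$, then it begins either with a segment of the $r$-axis or with a catenoidal arc of finite slope. In both cases $Z^{1}\subset\{|z|\le C(r-1)\}$ near $X_0=e_1$. The domain $\Omega=\{r<1+nz^2\}$ has $\Delta D(X_0)=2n-(n-2)>0$, contradicting \eqref{visc}. Hence $F_\rho(\rho\,\cdot)/\rho\to\cC_1$ locally uniformly.

\emph{Step 3: a fixed solution.}
Take $u_k=u$ and $R_k\to\infty$, so that $\Gamma$ starts at the origin. Suppose that it contains a segment of the $z$-axis. Near an interior point $X_0=(0,z_0)$ of this segment, $Z^{-1}$ is the axis. The domain $\Omega=\{y_1>(z-z_0)^2-2y_2^2\}$ misses the axis and has $\Delta D(X_0)=2$, contradicting \eqref{visc}. Nor can $\Gamma$ enter the open quadrant from the origin, by Step 1. So it begins with a segment of the $r$-axis, and
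\begin{equation}\label{sublin}
\liminf_{r\to\infty}F(r)/r=0 .
\end{equation}

\emph{Step 4: propagation to infinity.}
We claim that there are $C_1,R_1$ with the following property. Let $u$ be admissible, $r_0\ge\max\{R_1,2\rho\}$ and $0<\mu\le\frac23r_0$. Put $r_j=2^jr_0$ and $D=\iota(F-\cC_\mu)$. Then
\begin{equation}\label{prop}
D(r_1)-D(r_0)\ge C_1P(r_0)\quad\Longrightarrow\quad D(r_j)\ge D(r_0)-C_1P(r_j)\ \text{ for all }j\geq0 .
\end{equation}
For a large constant $B$, define $\psi$ on $r\ge\frac34r_0$ by $\psi(r_0)=\cC_\mu(r_0)$ and
\[
\frac{\psi'}{\sqrt{1+\psi'^2}}=\Big(\frac\mu r\Big)^{n-2}-\iota B\,r^{2-n}\int_{r_0}^rt^{n-4}P(t)\,dt .
\]
The first term on the right is at most $\frac89$. The second is $O(BP(r)/r)$, and so are its scale-invariant derivatives. Hence, if $R_1$ is large in terms of $B$,
\[
|\psi'|\le3,\qquad|\psi^{(i)}|\le Cr^{1-i}\ \ (i\le4),\qquad|\psi-\cC_\mu|\le CBP,\qquad\iota H[\psi]=-BP(r)/r^2,
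\]
with $C$ independent of $B$. Let $\tilde D=\iota(F-\psi)$.

For $B$ large and then $R_1$ large, no $j\ge1$ satisfies $\tilde D(r_j)\ge\max\tilde D(r_{j\pm1})$. Otherwise we obtain a sequence of such configurations with $R=r_j\to\infty$. Put
\[
\tilde\psi=\psi+4\iota P(R)(r/R-1)^2,\qquad(\xi_1,\xi_0,\xi_2)=(\tfrac12,1,2),\qquad J=(\tfrac25,3).
\]
By construction and by Lemma \ref{l:lower}, the hypotheses of Lemma \ref{l:graph} hold for $\tilde\psi$ with a universal $\theta$. But $\iota H[\tilde\psi]\le-(cB-C)P(R)/R^2$ on $RJ$, which contradicts part (1) of that lemma.

If $C_1$ is large, the hypothesis of \eqref{prop} gives $\tilde D(r_1)>\tilde D(r_0)$. By the previous paragraph, $\tilde D(r_j)$ then increases for all $j$. This proves \eqref{prop}.

\emph{Step 5: conclusion.}
For a fixed solution, \eqref{sublin} provides a large $r_0$ with $F(2r_0)/r_0$ as small as we wish. Then \eqref{prop} applies with $\iota=-1$ and $\mu=r_0/2$. Since $\cC_\mu$ grows at most logarithmically and $F$ is increasing, we get $F=O(P)$.

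For large necks, fix $\eta\in(0,\frac14)$ and take $\mu=(1-\iota\eta)\rho$. Write a given $r\ge2\rho$ as $2^jr_0$ with $r_0\in[2\rho,4\rho)$. The slope $\cC_\mu'$ is strictly increasing in $\mu$. So Step 2 gives $D(r_1)-D(r_0)\ge c_\eta\rho\gg P(r_0)$ for large $\rho$, and \eqref{prop} applies with both signs of $\iota$. On $[2\rho,\infty)$ we have $|\cC_\mu-\cC_\rho|\le C\eta\,\cC_\rho$ and $\cC_\rho\ge c\rho$. Using Step 2 again at $r_0$, we obtain
\[
|F_\rho-\cC_\rho|\le C\eta\,\cC_\rho+C_1P\quad\text{on }[2\rho,\infty)
\]
for all large $\rho$. Since $\eta$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorems \ref{thm:ends} and \ref{thm:neck} for $s\ge\frac12$}
Let $\Phi$ be a positive non-decreasing solution of \eqref{ODE} on $(0,\infty)$. The function $\xi^{n-2}\Phi'$ is increasing. Its limit at $0$ must vanish, because $\Phi$ is bounded there. Thus
\begin{equation}\label{int}
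\xi^{n-2}\Phi'(\xi)=\int_0^\xi t^{n-2}\Phi(t)^{-2s}\,dt .
\end{equation}
If $\Phi(0+)=h>0$, uniqueness for \eqref{int} gives $\Phi(\xi)=h\Psi(h^{-1/\beta}\xi)$.

Suppose instead that $c\xi^\beta\le\Phi\le C\xi^\beta$, and write $\Phi=\xi^\beta q(\log\xi)$. Then
\[
q''+(2\beta+n-3)q'+\beta(\beta+n-3)q=q^{-2s}\quad\text{on }\R .
\]
By \eqref{int}, $(q,q')$ stays in a compact subset of $(0,\infty)\times\R$. The equation is damped and its only equilibrium is $A$. So the orbit tends to $(A,0)$ at both ends, its energy is constant, and $\Phi=A\xi^\beta$.

For $\Psi$ itself, \eqref{int} gives $\Psi'\ge\xi\Psi^{-2s}/(n-1)$. Hence $\Psi\ge c\xi^\beta$, and then \eqref{int} gives $\Psi\le1+C\xi^\beta$. Applying the previous paragraph to limits of $\lambda^{-\beta}\Psi(\lambda\,\cdot)$ as $\lambda\to\infty$, we get $\Psi(\xi)/\xi^\beta\to A$.

For a fixed solution, Propositions \ref{p:reduced} and \ref{p:bounds} show that every limit of $F(R\xi)/P(R)$ solves \eqref{ODE} and is comparable to $\xi^\beta$. Therefore $F/P\to A$.

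To prove \eqref{unif}, take $\rho_k\to\infty$ and $R_k\ge2\rho_k$ such that $\cC_{\rho_k}(R_k)/P(R_k)\to h\in[0,\infty]$. If $h=\infty$, then \eqref{unif} along this sequence follows from Proposition \ref{p:bounds}. If $h<\infty$, then $\rho_k=O(P(R_k))=o(R_k)$, and so $\cC_{\rho_k}(R_k\xi)/\cC_{\rho_k}(R_k)\to1$ for each $\xi>0$. The limit $\Phi$ of Proposition \ref{p:reduced} then satisfies $|\Phi-h|\le C\xi^\beta$. Hence $\Phi(1)=h\Psi(h^{-1/\beta})$ if $h>0$, and $\Phi(1)=A$ if $h=0$. In both cases this is also the limit of $\cC_{\rho_k}\Psi((P/\cC_{\rho_k})^{1/\beta})/P$ at $R_k$. \qed

\section{The strongly non-local case}\label{s:small}

We begin with facts valid for all $s$. Let $U(x,t)$ be the extension of $u$ \cite{CaS}, so that $\Div(t^{1-2s}\nabla U)=0$ for $t>0$ and $-d_st^{1-2s}U_t=u-u^3$ at $t=0$. The Poisson formula gives $|\nabla_xU|\le C\min\{1,1/t\}$ and $|U_t|\le C/t$. The function $-d_st^{1-2s}U_t$ solves the conjugate equation, and it is the convolution of $u-u^3$ with the Poisson kernel of order $1-s$, a probability density.

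A function in $\cM$ has variation at most $4$ on every line parallel to a coordinate axis. Therefore, for every ball of radius $R$ and every $t\geq0$,
\begin{equation}\label{BV}
\int_{B_R}|\nabla_xU(\cdot,t)|\le CR^{n-1}.
\end{equation}

For the rest of this section $s<\frac12$. Define
\[
\Theta_u(x,R)=R^{2s-n}\Big(\frac{d_s}2\int_{B_R^+(x)}t^{1-2s}|\nabla U|^2+\int_{B_R(x)}W(u)\Big).
\]
Let $X$ denote position relative to $(x,0)$. The monotonicity formula (see \cite[Section 3]{CC} and \cite{MSW}) states that, for $R<R'$,
\begin{equation}\label{mono}
\Theta_u(x,R')-\Theta_u(x,R)\ge d_s\int_{B_{R'}^+(x)\setminus B_R^+(x)}t^{1-2s}|X|^{2s-n}\big(\p_{|X|}U\big)^2 .
\end{equation}
For a function $v$ with values $\pm1$ we define $\Theta_v$ by the same formula. We write $\Sigma(v)$ for the set of points near which $v$ is not almost everywhere constant.

\subsection{Compactness}
\begin{lem}\label{l:cpt}
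For admissible $u$ and $R\ge1$ we have $\Theta_u(x,R)\le C$. Let $u_k$ be admissible, $x_k\in\R^n$ and $R_k\to\infty$. Along a subsequence, $v_k=u_k(x_k+R_k\,\cdot)\to v$ in $L^1_{loc}$, with $|v|=1$ almost everywhere. Moreover:
\begin{enumerate}
\item $\Theta_{u_k}(x_k+R_kx,R_kR)\to\Theta_v(x,R)$, and \eqref{mono} holds for $v$;
\item the zero sets of $v_k$ converge locally to $\Sigma(v)$;
\item $\{v=1\}$ is stationary for the non-local perimeter of order $2s$.
\end{enumerate}
\end{lem}

\begin{proof}
The distance from $x$ to $N(u)$ is the planar distance from $(r,|z|)$ to the monotone curve $\Gamma(u)$. Hence, for $\tau\le R$, the $\tau$-neighborhood of $N(u)$ meets any ball of radius $R$ in measure at most $C\tau R^{n-1}$. Fix $1<q<\min\{2,\frac1{2s}\}$. Proposition \ref{p:basic}(3) gives, for every such ball,
\begin{equation}\label{pot}
\int_{B_R}(1-u^2)^q\le CR^{n-2sq}=o(R^{n-2s}).
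\end{equation}
By Jensen's inequality the same bound holds for $\int_{B_R}|t^{1-2s}U_t|^q$. Also $|t^{1-2s}U_t|\le Ct^{-2s}$. Together with \eqref{BV}, this yields for $0<\eta\le1$
\begin{align*}
\int_0^{\eta R}\!\!\int_{B_R}t^{1-2s}|\nabla U|^2&\le C\int_0^{\eta R}\big(t^{-2s}R^{n-1}+t^{2s(q-1)-1}R^{n-2sq}\big)\,dt\\
&\le C\big(\eta^{1-2s}+\eta^{2s(q-1)}\big)R^{n-2s}.
\end{align*}
This bounds $\Theta_u$. Compactness follows from \eqref{BV}, and $|v|=1$ from \eqref{pot}. The extensions of $v_k$ converge smoothly in $\{t>0\}$, so the last estimate and \eqref{pot} give (1).

(2) If $v_k$ has no zeros near $x$ along a subsequence, then $v$ is constant near $x$. Conversely, at a zero $x'$ of $u_k$ the Lipschitz bound gives $\Theta_{u_k}(x',1)\ge c$. By \eqref{mono} and (1), at any limit $x$ of zeros of $v_k$ we have $\Theta_v(x,R)\ge c'>0$ for all $R$. If $v$ were constant near $x$, the gradient of its extension would be $O(t^{2s-1})$ there, and $\Theta_v(x,R)$ would tend to $0$ with $R$.

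(3) Let $Y\in C_c^\infty(\R^n;\R^n)$. Multiplying the equation of $v_k$ by $Y\cdot\nabla v_k$ gives
\[
\frac14\iint|v_k(x)-v_k(x')|^2\,m(x,x')\,K(x-x')\,dx\,dx'+R_k^{2s}\int W(v_k)\Div Y=0,
\]
where
\[
m(x,x')=\Div Y(x)+\Div Y(x')-(n+2s)\frac{(x-x')\cdot(Y(x)-Y(x'))}{|x-x'|^2}.
\]
The second term tends to $0$ by \eqref{pot}. The function $m$ is bounded, and it vanishes unless $x$ or $x'$ lies in the support of $Y$. By \eqref{BV}, on any fixed ball $B$ we have $\int_B|v_k(x+h)-v_k(x)|^2dx\le C\min\{|h|,1\}$, which is integrable against $K$. So the first term passes to the limit. Its limit is a constant multiple of the first variation of the perimeter of $\{v=1\}$.
\end{proof}

By the first variation formula \cite[Theorem 6.1]{F2M3}, a stationary set satisfies \eqref{NMC} wherever its boundary is smooth.

\subsection{The ends}
Let $e_k=1+\rho_k+F_k(\rho_k)$ and suppose $R_k/e_k\to\infty$. We claim that
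\[
u_k(R_k\,\cdot)\to\sign(|z|-\alpha r).
\]
Suppose first that $\Theta_{u_k}(0,LR_k)-\Theta_{u_k}(0,R_k/L)\to0$ for every $L>1$. By \eqref{mono}, any limit $v$ is $0$-homogeneous. It is not constant, since $0\in\Sigma(v)$ by Lemma \ref{l:cpt}(2). It inherits the symmetry and monotonicity of $\cM$, so $v=\sign(|z|-\alpha'r)$ with $0<\alpha'<\infty$. Stationarity and \cite[Theorem 3]{DdPW} give $\alpha'=\alpha$.

In general, $\Theta_{u_k}(0,\cdot)$ is monotone and uniformly bounded on $[1,\infty)$. By the pigeonhole principle there are scales $e_k\ll R_k'\ll R_k\ll R_k''$ such that $R'_k$ and $R''_k$ have the property just assumed. By Lemma \ref{l:cpt}(1), $\Theta_{u_k}(0,R_k')$ and $\Theta_{u_k}(0,R_k'')$ both converge to the density of the cone. So $R_k$ has the property too, and the claim follows.

Lemma \ref{l:cpt}(2) now gives $F_k(R_k)/R_k\to\alpha$. This completes the proof of Theorem \ref{thm:ends}, and it proves the first assertion of Theorem \ref{thm:neck}(2).

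\subsection{The non-local catenoid}
Along a subsequence, $u_\rho(\rho\,\cdot)\to v$, and $\Gamma(u_\rho)/\rho$ converges to a monotone curve $\Gamma$ starting at $(1,0)$. By Lemma \ref{l:cpt}, $\Sigma=\Sigma(v)$ is generated by $\Gamma$ and its reflection, and $E=\{v=1\}$ is stationary. By the previous subsection, $z/r\to\alpha$ at infinity along $\Gamma$. The curve contains no segment of the $r$-axis, since $v$ would be constant near an interior point of such a segment. It remains to prove that $\Sigma$ is smooth.

We use a theorem of Fall \cite{Fa} on graphs of prescribed non-local mean curvature. Let $\mathcal G(t)=\int_0^t(1+\tau^2)^{-(n+2s)/2}d\tau$. Suppose that $\varphi:\R^{n-1}\to\R$ is Lipschitz and that, for all $\eta\in C_c^\infty(B_2)$,
\begin{equation}\label{weak}
\iint\mathcal G\Big(\frac{\varphi(y)-\varphi(y')}{|y-y'|}\Big)\frac{\eta(y)-\eta(y')}{|y-y'|^{n-1+2s}}\,dy\,dy'=\int h\,\eta .
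\end{equation}
If $h\in C^{0,1}(B_2)$, then $\varphi\in C^2(B_1)$, and $\nabla\varphi$ satisfies a H\"older estimate in $B_1$ depending only on $n$, $s$, $\|\nabla\varphi\|_\infty$ and $\|h\|_{C^{0,1}}$. If $h$ is locally $C^k$ with $k\ge2$, then $\varphi$ is locally $C^{k+1}$.

Suppose that, after a rigid motion and a dilation, $E$ agrees in a cylinder $B_3\times(-L,L)$ with the subgraph $E_\varphi$ of a Lipschitz function with $|\varphi|<L/2$, where $L\geq1$. Stationarity under the vertical variations $\varphi+t\eta$ is then \eqref{weak}, with
\[
h(y)=2\int_{\R^n}\frac{\chi_E(x')-\chi_{E_\varphi}(x')}{|(y,\varphi(y))-x'|^{n+2s}}\,dx' .
\]
The numerator vanishes in the cylinder. So on $B_2$, $h$ is a smooth function of $(y,\varphi(y))$ with universal bounds. By iteration, $\Sigma$ is smooth wherever it is a Lipschitz graph, and it satisfies a scale-invariant H\"older estimate for its normal there.

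Consider a point $(y,z)\in\Sigma$ with $z>0$. In a ball of radius $c\min\{r,z\}$ around it, $v$ is monotone in all directions of a fixed cone around $(-y/r,1)$. So $\Sigma$ is a graph there with a universal Lipschitz constant. Thus $\Sigma$ is smooth away from $\{z=0\}$, with uniform estimates at scale $\min\{r,|z|\}$.

Finally we treat the neck. Let $v_0$ be a limit of $v(e_1+\lambda\,\cdot)$ as $\lambda\to0$. By a diagonal argument, $v_0$ is itself a limit as in Lemma \ref{l:cpt}, centered at the zeros $\rho e_1$. So it is stationary and not constant. By \eqref{mono} for $v$, it is $0$-homogeneous. It depends only on $(y_1,|z|)$, and it is monotone in both variables. Hence $\{v_0=-1\}=\{y_1>\kappa|z|\}$ for some $\kappa\in[0,\infty)$. If $\kappa>0$, this wedge is strictly contained in the half-space tangent to one of its faces, and \eqref{NMC} fails on that face. So $\kappa=0$.

Consequently, as a point $(r,z)\in\Gamma$ tends to $(1,0)$, the curve $\Gamma$ seen at scale $z$ around that point converges to a vertical line. By the uniform H\"older estimate at this scale, its tangent at that point tends to the vertical. So $\Sigma$ is a $C^1$ graph near the neck, and it is smooth there as well. This completes the proof of Theorem \ref{thm:neck}. \qed

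\section{Instability of the solutions}\label{s:index}

\begin{proof}[Proof of Theorem \ref{thm:index}]
For a compactly supported function $\Phi(X)$, $X=(x,t)$, let
\[
Q(\Phi)=d_s\int t^{1-2s}|\nabla\Phi|^2+\int_{\R^n}f'(u)\,\Phi(x,0)^2\,dx .
\]
This bounds from above the second variation at the trace of $\Phi$. It therefore suffices to find, for every $R_0$, a function $\Phi$ supported in $\{|X|\ge R_0\}$ with $Q(\Phi)<0$. Indeed, we then get infinitely many such functions with disjoint supports, and $Q$ is negative definite on their span.

Let $\eta=\eta(|X|)$ be Lipschitz with compact support. Each $U_{y_i}$ solves the linearized equation, so $Q(\eta U_{y_i})=d_s\int t^{1-2s}U_{y_i}^2|\nabla\eta|^2$. We also have
\[
\sum_i|\nabla(\eta U_{y_i})|^2=|\nabla(\eta U_r)|^2+(n-2)\frac{\eta^2U_r^2}{r^2}.
\]
Summing over $i$ and using $r\le|X|$, we get
\begin{equation}\label{Q}
Q(\eta U_r)\le d_s\int\big(|X|^2|\nabla\eta|^2-(n-2)\eta^2\big)\,d\mu,\qquad d\mu=t^{1-2s}U_r^2\,|X|^{-2}\,dX .
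\end{equation}
By \eqref{BV} and $|U_r|\le C\min\{1,1/t\}$, we have $\int_{B_R^+}t^{1-2s}U_r^2\le CR^{n-\min\{1,2s\}}\log R$ for $R\ge2$. By the hypothesis on $n$ and $s$, there is thus $\nu\in(\frac23,\sqrt{n-2})$ with
\[
\mu(\{R\le|X|\le2R\})\le CR^{2\nu}\qquad\text{for }R\geq2.
\]

For a lower bound, let $T$ be large, $z\in[F(2T),F(3T)]$ and $0<t\le1$. By Theorem \ref{thm:ends}, the points with coordinates $(T,z)$ and $(4T,z)$ are far from $N(u)$, on opposite sides. By Proposition \ref{p:basic}(3) and the Poisson formula, $U$ drops by at least $1$ between them. Hence $\int_T^{4T}U_r^2\,dr\ge1/(3T)$. Theorem \ref{thm:ends} also gives $F(3T)-F(2T)\ge cT^{2/3}$ and $F(3T)\le CT$. Therefore
\[
\mu(\{T\le|X|\le CT\})\ge cT^{n-5+2/3}\ge cT^{-4/3}.
\]

Choose $\nu'\in(\nu,\sqrt{n-2})$ and $\eta=\min\{(|X|/T)^{\nu'},(T/|X|)^{\nu'}\}$, so that $|X||\nabla\eta|=\nu'\eta$. Cut $\eta$ off on $R_0\le|X|\le2R_0$ and on $T'\le|X|\le2T'$. Then \eqref{Q} gives
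\[
Q(\eta U_r)\le-cT^{-4/3}+C(R_0)\,T^{-2\nu'}+C(T)\,(T')^{2\nu-2\nu'} .
\]
Since $2\nu'>\frac43$, this is negative if we take first $T$ and then $T'$ large.
\end{proof}

\end{document}
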